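\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\allowdisplaybreaks

\begin{document}

\title{The exact order of the excess risk of PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}
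\keywords{Principal component analysis, Reconstruction error, Excess risk, Minimax estimation, Eigenvector moment flow}
\subjclass[2020]{Primary 62H25; secondary 60B20, 62C20}

\begin{abstract}
For Gaussian observations we determine the expected excess reconstruction error of principal component analysis (PCA) up to constant factors, for every covariance operator. The answer is an explicit sum over pairs of eigenvalues, and no condition on spectral gaps, multiplicities or the ambient dimension is needed. We also show that PCA is exactly minimax over the covariance matrices with any given spectrum. For sub-Gaussian observations we obtain a gap-free bound. It sharpens the local and the global bound of Rei\ss{} and Wahl, and it proves their conjecture on polynomially decaying eigenvalues in a larger range than conjectured. An example shows that the Gaussian formula does not extend to all sub-Gaussian laws.
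\end{abstract}

\maketitle

\section{Introduction}

Principal component analysis (PCA) projects a random vector $X$ onto $d$ directions learned from a sample of size $n$. The price of learning these directions is the excess risk $\cE_d$, the amount by which the reconstruction error of the empirical projection exceeds that of the best projection of rank $d$. We ask how large $\E\cE_d$ is in terms of $n$, $d$ and the eigenvalues $\lambda_1\ge\lambda_2\ge\dots$ of the covariance operator $\Sigma$. For fixed $\Sigma$ and $n\to\infty$, the Gaussian limit law in \cite[Proposition 2.14]{RW} suggests the answer
\begin{equation}\label{EqAsym}
\frac1n\sum_{j\le d<k}\frac{\lambda_j\lambda_k}{\lambda_j-\lambda_k}.
\end{equation}
This expression explodes as $\lambda_d-\lambda_{d+1}\downarrow0$, whereas the risk stays bounded and even vanishes for isotropic $\Sigma$. A non-asymptotic answer must therefore take a different form.

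The first upper bounds, due to Shawe-Taylor et al.\ \cite{SWCK} and Blanchard, Bousquet and Zwald \cite{BBZ}, came from empirical risk minimisation. Rei\ss{} and Wahl \cite{RW} improved them to a local bound of order $n^{-1}$ and a global bound of order $n^{-1/2}$, valid for all sub-Gaussian laws and $d\le cn$. These are sharp in important examples, but in general they exceed \eqref{EqAsym}. Sharper bounds have been obtained under relative gap conditions \cite{RW,JW}, and Milbradt and Wahl \cite{MW} proved oracle inequalities with high probability. El Hanchi, Erdogdu and Maddison \cite{EEM} reach the asymptotic expression in finite dimension once $n$ exceeds a threshold involving $(\lambda_d-\lambda_{d+1})^{-2}$. Recent asymptotic results cover spiked models \cite{HHY} and leading blocks of bounded size \cite{DLH}.

Minimax lower bounds for two groups of eigenvalues go back to Cai, Ma and Wu \cite{CMW} and Vu and Lei \cite{VL}. For general spectra the closest work is that of Wahl \cite{W1,W2}. In \cite{W2} he bounds the Bayes risk under the Haar prior from below by a linear programme over weighted doubly substochastic matrices. This bound has the order of \eqref{EqAsym} under a relative gap condition, but it is not sharp for all spectra. To our knowledge, matching upper and lower bounds have been available only in special cases.

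We close this gap for Gaussian observations. Theorem \ref{ThmGauss} gives the order of $\E\cE_d$ for every $\Sigma$, as long as $n/(n-d-1)$ is positive and bounded. This is exactly the range in which our formula can hold uniformly. Theorem \ref{ThmMinimax} shows that no estimator improves on PCA in the minimax sense, even if the eigenvalues are known. For sub-Gaussian observations and $d\le cn$, Theorem \ref{ThmSub} shows that a regularised form of \eqref{EqAsym} is always an upper bound, up to a constant factor and an exponentially small term. In particular, $\lambda_j=j^{-\alpha}$ gives the rate $d^{2-\alpha}/n$ for all $d\le cn$. This rate was conjectured in \cite{RW} for $d^2\log(ed)\le cn$.

From \cite{RW} we take the representation of the excess risk and the idea of applying concentration inequalities to weighted covariance operators. We use no perturbation expansion. Instead, we treat the diagonal and off-diagonal blocks of the basic inequality of empirical risk minimisation differently. The Haar prior, integration by parts along rotations and the role of doubly substochastic matrices come from \cite{W1,W2}. The main new tool is a monotonicity property of the posterior, which we derive from the eigenvector moment flow of Bourgade and Yau \cite{BY}. It enters both the upper and the lower Gaussian bound.

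Section \ref{SecMain} states the results and discusses examples. Section \ref{SecTools} develops the tools, and Section \ref{SecProofs} contains the proofs. A non-Gaussian counterexample is given in the appendix.

\section{Main results}\label{SecMain}

\subsection{The reconstruction error}
Let $X$ be a centred random variable in a separable Hilbert space of dimension $p\le\infty$. Its covariance operator is $\Sigma=\sum_j\lambda_j\,u_j\otimes u_j$, where $\lambda_1\ge\lambda_2\ge\dots>0$ and $(u_j)$ is an orthonormal basis. We work under the hypothesis of \cite{RW}, which Gaussian variables satisfy with $C_1=1$.

\begin{assumption}\label{AssSub}
We have $\E\|X\|^2<\infty$, and for all vectors $u$ and all $q\ge1$,
\[
(\E|\langle X,u\rangle|^q)^{1/q}\le C_1\sqrt q\,(\E\langle X,u\rangle^2)^{1/2}.
\]
\end{assumption}

Given independent copies $X_1,\dots,X_n$ of $X$, let $\hat\Sigma=n^{-1}\sum_iX_i\otimes X_i$, with eigenvalues $\hat\lambda_1\ge\hat\lambda_2\ge\dots$, and put $\Delta=\hat\Sigma-\Sigma$. Let $P_{\le m}$ and $\hat P_{\le m}$ be the projections onto the first $m$ eigenvectors of $\Sigma$ and $\hat\Sigma$. Their complements are $P_{>m}$ and $\hat P_{>m}$. We write $\langle A,B\rangle=\tr(A^*B)$, $A_{jk}=\langle u_j,Au_k\rangle$ and $T_m=\sum_{k>m}\lambda_k$. The operator and Hilbert--Schmidt norms are $\|\cdot\|_\infty$ and $\|\cdot\|_2$, and $\preceq$ is the semidefinite order.

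The reconstruction error of a projection $P$ is $\langle\Sigma,I-P\rangle$. Hence the excess risk of PCA at rank $m$ is
\[
\cE_m=\langle\Sigma,P_{\le m}-\hat P_{\le m}\rangle,
\]
with $\cE_0=0$, and $\cE_p=0$ if $p<\infty$. Throughout, $1\le d<p$. Let $\cQ_m$ be the set of operators $0\preceq Q\preceq I$ with trace $m$. For $Q\in\cQ_m$ we have $\sum_{j\le m}(1-Q_{jj})=\sum_{k>m}Q_{kk}$. Thus, as in \cite[Lemma 2.6]{RW}, for every $\nu\in\R$,
\begin{equation}\label{EqRep}
\langle\Sigma,P_{\le m}-Q\rangle=\sum_{j\le m}(\lambda_j-\nu)(1-Q_{jj})+\sum_{k>m}(\nu-\lambda_k)Q_{kk}.
\end{equation}
We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. Unless stated otherwise, constants depend only on $C_1$ and on the number $\eps$ below.

\subsection{The exact order for Gaussian observations}
For $\theta\ge0$ and $j\le d<k$ define
\[
x_{jk}(\theta)=\frac1n\,\frac{\lambda_j\lambda_k}{(\lambda_j-\lambda_k)^2+\theta\lambda_j}\in(0,\infty].
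\]
Let $\theta_*$ be the smallest $\theta\ge0$ for which this matrix is doubly substochastic, meaning that all its row and column sums are at most $1$. The entries increase in $j$ and decrease in $k$, so only row $d$ and column $d+1$ have to be checked. The minimum exists by monotone convergence, and
\begin{equation}\label{EqThetaTriv}
\theta_*\le\max(T_d,d\lambda_{d+1})/n\le\tr(\Sigma)/n.
\end{equation}
Put
\[
\Phi(\theta)=\sum_{j\le d<k}(\lambda_j-\lambda_k)\,x_{jk}(\theta),\qquad\Phi=\Phi(\theta_*).
\]

\begin{thm}\label{ThmGauss}
Let $X$ be Gaussian, with an arbitrary covariance operator.
\begin{enumerate}
\item[(i)] If $d\le n$, then $\E\cE_d\ge c\,\Phi$ with an absolute constant $c>0$.
\item[(ii)] If $n-d-1\ge\eps n$ for some $\eps\in(0,1/2]$, then $\E\cE_d\le C\,\Phi$, where $C$ depends only on $\eps$.
\end{enumerate}
In particular, $\E\cE_d\asymp\Phi$ with absolute constants whenever $d<n/2$.
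\end{thm}

If $\theta_*=0$, then $\Phi$ equals \eqref{EqAsym}. If $\Sigma$ is isotropic, then $\Phi=0$. The single number $\theta_*$ governs all cases in between.

The next result shows that $\Phi$ is also the order of the minimax risk. For $p<\infty$ let $\Lambda=\diag(\lambda_1,\dots,\lambda_p)$. For $U\in O(p)$ let $\E_U$ refer to a Gaussian sample with covariance $\Sigma_U=U\Lambda U^\top$, and let $P_{\le d}(U)$ project onto the first $d$ columns of $U$.

\begin{thm}\label{ThmMinimax}
Let $p<\infty$ and $d\le n$. Every estimator $\hat Q$ with values in $\cQ_d$ satisfies
\[
\int_{O(p)}\E_U\langle\Sigma_U,P_{\le d}(U)-\hat Q\rangle\,dU\ge\E\cE_d,
\]
where $dU$ is the Haar probability measure. The risk $\E\cE_d$ of PCA does not depend on $U$. Hence PCA is exactly minimax over $\{\Sigma_U:U\in O(p)\}$.
\end{thm}

\subsection{Bounds for sub-Gaussian observations}\label{SecSub}
Put $\mu=\lambda_d$ and $\rho_i=|\lambda_i-\mu|$. Let $t>0$ be the solution of
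\begin{equation}\label{EqT}
\frac1n\sum_{i\ge1}\frac{\lambda_i}{\rho_i+t}=\frac{t}{t+\mu}.
\end{equation}
It exists and is unique, because the left-hand side decreases from $\infty$ to $0$ and the right-hand side increases. Define
\[
\Psi=\frac1n\sum_{j\le d<k}\frac{\lambda_j\lambda_k}{\lambda_j-\lambda_k+t}.
\]

\begin{thm}\label{ThmSub}
Under Assumption \ref{AssSub} there are $c_0,C>0$, depending only on $C_1$, such that for all $d\le c_0n$,
\[
\E\cE_d\le C\,\Psi+\cR,\qquad\cR=(\lambda_1-\lambda_p)e^{-c_0n},
\]
where $\lambda_p=0$ if $p=\infty$.
\end{thm}

No eigenvalue condition is imposed. Two simpler bounds follow.

\begin{corollary}\label{CorSub}
In the setting of Theorem \ref{ThmSub} we have the local bound
\begin{equation}\label{EqLocal}
\E\cE_d\lesssim\frac1n\sum_{\substack{j,k:\ \lambda_j>\lambda_k,\\ \lambda_j\ge\lambda_d,\ \lambda_k\le\lambda_{d+1}}}\frac{\lambda_j\lambda_k}{\lambda_j-\lambda_k}+\cR
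\end{equation}
and the global bound
\begin{equation}\label{EqGlobal}
\E\cE_d\lesssim\sum_{j\le d}\min\Big(\lambda_j,\sqrt{\frac{\lambda_dT_d}{n}}+\frac{T_d}{n}\Big)+\cR .
\end{equation}
\end{corollary}

If $\lambda_d>\lambda_{d+1}$, the main term of \eqref{EqLocal} is exactly \eqref{EqAsym}. Up to constants, the corollary implies both bounds of \cite[Theorem 2.9]{RW}. For the local one, bound $\sum_k\lambda_k$ by $\tr(\Sigma)$ for the pairs with $\lambda_j>\lambda_{d+1}$, and $\sum_j\lambda_j$ by $\tr(\Sigma)$ for the others. For the global one, note that the sum in \eqref{EqGlobal} is at most $2\sum_{j\le d}\sqrt{\lambda_jT_d/n}$. Thus the full trace is replaced by the oracle error $T_d$, without the eigenvalue conditions required for this in \cite[Theorem 2.11]{RW}.

To compare $\Psi$ with $\Phi$, we introduce the cluster around $\lambda_d$,
\[
\mathcal I=\{i:\rho_i\le\tau/2\}=\{r+1,\dots,s\},\qquad\tau=\min(t,\mu),
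\]
so that $0\le r<d\le s<\infty$.

\begin{proposition}\label{PropComp}
We always have $\Psi\lesssim\Phi+\tau\min(d-r,s-d)$. If the indices in $\mathcal I$ contribute at most half of the sum in \eqref{EqT}, then $\Psi\lesssim\Phi$.
\end{proposition}

Hence, up to $\cR$, the Gaussian rate is an upper bound for all sub-Gaussian laws unless the cluster dominates \eqref{EqT}.

\subsection{Applications}

\subsubsection*{Polynomial decay}
Let $\lambda_j=j^{-\alpha}$ with $\alpha>1$, and let constants depend on $\alpha$. By \cite[Appendix B]{RW}, the expression \eqref{EqAsym} is of order $d^{2-\alpha}/n$. This dominates $\cR$, so under Assumption \ref{AssSub},
\[
\E\cE_d\lesssim\frac{d^{2-\alpha}}{n}\qquad\text{for all }d\le c_0n.
\]
This proves the conjecture in \cite[Section 2.4]{RW}. The relative gap conditions of \cite{RW,JW} confine $d$ to order at most $\sqrt n$ in this example.

The rate is sharp in the whole range. For $d\le n$, \eqref{EqThetaTriv} gives $\theta_*\lesssim\lambda_d$. Each pair with $j\le d$ and $k>2d$ then contributes at least a constant times $\lambda_k/n$ to $\Phi$. Therefore $\E\cE_d\asymp d^{2-\alpha}/n$ for Gaussian $X$ and all $d<n/2$.

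\subsubsection*{Cutting through a multiple eigenvalue}
Let $\lambda_1=\dots=\lambda_m=1+x$ and $\lambda_{m+1}=\dots=\lambda_p=1$, where $x>0$ and $d<m<p$. Row $d$ and column $d+1$ give
\[
n\theta_*\ge m(1+x)/2,\qquad nx^2/(1+x)+n\theta_*\ge p-m,
\]
while $n\theta_*\le p+mx$ by \eqref{EqThetaTriv}. Hence
\begin{equation}\label{EqTwo}
\Phi\asymp\frac{d(p-m)x}{nx^2/(1+x)+p+mx}.
\end{equation}
For $d=1$, $m=p/2$, $x=1$ and $p\le n$, the Gaussian risk is thus of order $p/n$. The local bound of \cite{RW} gives $p^2/n$ here. The lower bound of \cite[Theorem 4]{W2} does not apply, because $\lambda_1=\lambda_{d+1}$.

\subsection{Discussion}

\subsubsection*{The range of $d$}
The hypothesis of Theorem \ref{ThmGauss}(ii) cannot be weakened. Let $d\le n$, $p=d+1$, $\lambda_1=\dots=\lambda_d=1$ and $\lambda_p\downarrow0$. Then $\Phi/\lambda_p\to d/n$. First-order perturbation of the last eigenvector gives $\cE_d/\lambda_p\to\|(GG^\top)^{-1}Gg\|^2$ almost surely, where $G\in\R^{d\times n}$ and $g\in\R^n$ hold the standardised coordinates of the sample. This limit has mean $d/(n-d-1)$ if $n\ge d+2$, and infinite mean otherwise. By Fatou's lemma, any constant that is valid for all $\Sigma$ is at least $n/(n-d-1)$, and there is no such constant if $d\ge n-1$.

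\subsubsection*{Gaussian versus sub-Gaussian}
It is natural to hope that $\E\cE_d\lesssim\Phi+\cR$ holds under Assumption \ref{AssSub} alone. This is false.

\begin{proposition}\label{PropCounter}
For every sufficiently large $p$, and all $n$ large enough depending on $p$, there is a law on $\R^p$ satisfying Assumption \ref{AssSub} with $C_1=300$ such that, for $d=1$,
\[
\E\cE_1\asymp\sqrt{p/n},\qquad\Phi\asymp p^{-1}\sqrt{p/n}.
\]
For this law \eqref{EqLocal} is attained up to a constant factor.
\end{proposition}

So when the cluster dominates, the order of the risk depends on more than the spectrum. We do not determine the worst case over all sub-Gaussian laws in that situation. For $d\le c_0n$ it lies between $c\Phi$ and $C\Psi+\cR$.

\section{Main tools}\label{SecTools}

\subsection{Two inequalities on the orthogonal group}
For symmetric $q\times q$ matrices $B$ and $Y$, let $\pi_{B,Y}$ be the probability measure on $O(q)$ whose Haar density is proportional to $\exp(\tr(YUBU^\top))$. This matrix Bingham law is the posterior of the eigenvectors when the eigenvalues are known; see, for example, \cite{YXWB}. If $U\sim\pi_{B,Y}$, then $U^\top\sim\pi_{Y,B}$.

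\begin{lemma}\label{LemOrder}
Let $A,B,Y$ be diagonal matrices with non-increasing diagonal entries, and let $U\sim\pi_{B,Y}$. Then $\E[UAU^\top]$ is diagonal with non-increasing diagonal entries.
\end{lemma}

\begin{proof}
The law of $U$ is invariant under sign changes of its rows, so the expectation is diagonal. By continuity we may assume that the entries of $B$ are distinct, and it suffices to treat almost every $Y$.

In this proof $t$ denotes time. Let $M_t$ be symmetric matrix Brownian motion started at $B$, with variance $t$ on the diagonal and $t/2$ off it. Let $y_1(t)>\dots>y_q(t)$ be its eigenvalues and $v_i(t)$ its eigenvectors. The density of $M_1$ is proportional to $\exp(-\frac12\tr(M-B)^2)$. By Weyl's integration formula, the eigenvalues of $M_1$ have a positive density on the set of ordered vectors. Given that they equal the entries of $Y$, the matrix with rows $\pm v_i(1)^\top$, with independent uniform signs, has law $\pi_{B,Y}$.

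We use the following facts from \cite[Theorems 2.3 and 3.1]{BY}. The eigenvalues never collide. Conditionally on their paths, the functions
\[
g_i(t)=\E[\langle v_i(t),Av_i(t)\rangle\mid y(\cdot)]
\]
solve the one-particle eigenvector moment flow
\[
g_i'=\sum_{j\ne i}\omega_{ij}(g_j-g_i),\qquad\omega_{ij}=\frac1{2(y_i-y_j)^2}.
\]
The initial values $g_i(0)$ are the diagonal entries of $A$.

The differences $f_i=g_i-g_{i+1}$ therefore solve a linear system with continuous coefficients. In $f_i'$, the coefficient of $f_k$ is
\[
\sum_{j\le k}(\omega_{ij}-\omega_{i+1,j})\ \text{ if }k<i,\qquad\sum_{j>k}(\omega_{i+1,j}-\omega_{ij})\ \text{ if }k>i.
\]
Both are non-negative because the $y_i$ are ordered. A linear system with non-negative off-diagonal coefficients preserves the non-negative orthant. Since $f_i(0)\ge0$ for all $i$, we get $f_i(1)\ge0$. Conditioning on $y(1)$ gives the claim.
\end{proof}

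The second inequality limits how well an extreme column of $U$ can be located. Let $\osc(Y)$ be the difference between the largest and the smallest eigenvalue of $Y$.

\begin{lemma}\label{LemSpread}
Let $B=\diag(b_1,\dots,b_q)$, let $Y$ be symmetric, and let $U\sim\pi_{B,Y}$ have columns $v_1,\dots,v_q$. Suppose that $b_i$ is a largest or a smallest entry of $B$. Let $c_1,\dots,c_q\ge0$ satisfy $2c_l|b_i-b_l|\le1$ for all $l$. Let $J\ne\emptyset$ be a set of indices with $c_l\le c_k$ whenever $l\in J$ and $k\notin J$. Then every fixed matrix $0\preceq H\preceq I$ satisfies
\[
\Big(\osc(Y)+\sum_lc_l\Big)\,\E\langle v_i,Hv_i\rangle\ge\sum_{l\in J}c_l-(|J|-\tr H)\max_{l\in J}c_l .
\]
\end{lemma}

\begin{proof}
We may replace $(B,Y)$ by $(-B,-Y)$, relabel the columns and change the basis. We may also perturb $B$ slightly, after shrinking all $c_l$ by a common factor close to $1$. So assume that $i=1$, that $b_1>\dots>b_q$, and that $Y=\diag(y_1,\dots,y_q)$ with $y_1\ge\dots\ge y_q$.

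Let $H^*=\diag(0,\dots,0,\gamma,1,\dots,1)$, with $\gamma\in[0,1]$, have the same trace as $H$. Put $a_l=\E\langle v_l,H^*v_l\rangle$. By Lemma \ref{LemOrder}, $\E[v_1v_1^\top]$ is diagonal with non-increasing entries, so $\E\langle v_1,Hv_1\rangle\ge a_1$. The same lemma, applied to $U^\top$ and $A=-H^*$, gives $a_l\ge a_1$ for all $l$.

For $l\ge2$, rotate $(v_1,v_l)$ to $(v_1\cos\varphi+v_l\sin\varphi,\,v_l\cos\varphi-v_1\sin\varphi)$. This preserves Haar measure. Differentiating the integral of $\langle v_l,H^*v_1\rangle\exp(\tr(YUBU^\top))$ at $\varphi=0$ yields
\[
a_l-a_1=-2(b_1-b_l)\,\E[\langle v_1,Yv_l\rangle\langle v_l,H^*v_1\rangle].
\]
The left-hand side is non-negative and $2c_l(b_1-b_l)\le1$. Hence
\begin{align*}
\sum_lc_l(a_l-a_1)&\le-\sum_{l\ge2}\E[\langle v_1,Yv_l\rangle\langle v_l,H^*v_1\rangle]\\
&=\E[\langle v_1,Yv_1\rangle\langle v_1,H^*v_1\rangle-\langle v_1,YH^*v_1\rangle]\le(y_1-y_q)a_1,
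\end{align*}
where the last step uses $YH^*\succeq y_qH^*$. Finally, $0\le a_l\le1$ and $\sum_la_l=\tr H$. With $c^*=\max_{l\in J}c_l$ this gives
\[
\sum_lc_la_l\ge\sum_{l\in J}c_l-c^*\sum_{l\in J}(1-a_l)+c^*\sum_{l\notin J}a_l=\sum_{l\in J}c_l-c^*(|J|-\tr H).\qedhere
\]
\end{proof}

\subsection{Error decompositions}
We keep the notation $\mu,\rho_i,t,\tau,r,s$ of Section \ref{SecSub} and put
\[
w_i=\frac{\lambda_i}{n(\rho_i+t)},\qquad\psi_{jk}=\frac{\lambda_j\lambda_k}{n(\rho_j+\rho_k+t)},\qquad\bar\theta=\frac{t^2}{t+\mu}.
\]
Sums of the $w_i$ over index sets are written $w_{\le m}$, $w_{>m}$ and $w_{\mathcal I}$. By \eqref{EqT} the total sum is $t/(t+\mu)$. We also set $\Psi_m=\sum_{j\le m<k}\psi_{jk}$, so that $\Psi_d=\Psi$.

\begin{lemma}\label{LemScale}
The following hold.
\begin{enumerate}
\item[(i)] $t\ge\mu/\sqrt n$.
\item[(ii)] If $d\le(1-\eps)n$, then $t\le(2/\eps)\max(\mu,T_d/n)$.
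\item[(iii)] If $m\ge r$, then $T_m\le n(\mu+t)w_{>m}\le nt$.
\item[(iv)] $\Phi(\bar\theta)\le3\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (i) follows from $w_d\le t/\mu$, and (iii) from $\rho_k\le\mu$ for $k>r$. For (ii), evaluate \eqref{EqT} at the claimed upper bound. There the left-hand side is at most $d/n+\eps/2\le1-\eps/2$, and the right-hand side is at least $1-\eps/2$.

For (iv), treating $\rho\le2t$ and $\rho>2t$ separately gives
\[
\frac{\mu}{\rho^2+3\bar\theta\mu}\le\frac{t+\mu}{t(\rho+t)}\qquad(\rho\ge0).
\]
Therefore $x_{dk}(3\bar\theta)\le w_k(t+\mu)/t$ and $x_{j,d+1}(3\bar\theta)\le w_j(t+\mu)/t$. It follows that $\theta_*\le3\bar\theta$, and $\Phi(\bar\theta)\le3\Phi(3\bar\theta)\le3\Phi$.
\end{proof}

The next lemma is the main deterministic bound. Let
\[
N_m(z)=\min\big(\#\{j\le m:\rho_j<z\},\ \#\{k>m:\rho_k<z\}\big).
\]

\begin{lemma}\label{LemDet}
Let $r\le m\le s$ and $1\le m<p$. Suppose that $\eta\ge t$ satisfies
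\begin{equation}\label{EqEta}
\pm\Delta\preceq\tfrac12\big(|\Sigma-\mu I|+\eta I\big).
\end{equation}
Then
\[
\cE_m\le26\,\eta\,N_m(26\eta)+32Z,\qquad Z=\sum_{j\le m<k}\frac{\Delta_{jk}^2}{\rho_j+\rho_k+t}.
\]
\end{lemma}

\begin{proof}
Write $Q=\hat P_{\le m}$, $A_-=P_{\le m}(I-Q)P_{\le m}$ and $A_+=P_{>m}QP_{>m}$. The operators $A_\pm$ are positive and have the same trace, which we call $M$. By \eqref{EqRep},
\[
\cE_m\le F:=\sum_{j\le m}\rho_j(1-Q_{jj})+\sum_{k>m}\rho_kQ_{kk}.
\]
Since $Q$ maximises $\langle\hat\Sigma,\cdot\rangle$ on $\cQ_m$, we have $\langle\hat\Sigma-\mu I,Q-P_{\le m}\rangle\ge0$. In block form this reads
\[
\langle\hat\Sigma-\mu I,A_-\rangle+\langle\mu I-\hat\Sigma,A_+\rangle\le2\sum_{j\le m<k}\Delta_{jk}Q_{jk}.
\]
As $r\le m\le s$, we have $\lambda_j-\mu\ge\rho_j-\eta$ for $j\le m$ and $\mu-\lambda_k\ge\rho_k-\eta$ for $k>m$. By \eqref{EqEta}, the left-hand side is therefore at least $F/2-3\eta M$.

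Because $Q$ is a projection, $\sum_{k>m}Q_{jk}^2\le1-Q_{jj}$ for $j\le m$, and $\sum_{j\le m}Q_{jk}^2\le Q_{kk}$ for $k>m$. Hence the right-hand side is at most
\[
\frac14\sum_{j\le m<k}(\rho_j+\rho_k+t)Q_{jk}^2+4Z\le\frac14(F+tM)+4Z.
\]
Together these give $F\le13\eta M+16Z$. Splitting either of the traces $\tr A_\pm$ according to whether $\rho_i<26\eta$ gives $M\le N_m(26\eta)+F/(26\eta)$. The claim follows.
\end{proof}

When $\eta$ is comparable to $\mu$, we use a cruder bound of oracle type; compare \cite[Theorem 2.12]{RW} and \cite{MW}. Let $\kappa_m$ be the largest $\kappa$ with $P_{\le m}\hat\Sigma P_{\le m}\succeq\kappa P_{\le m}\Sigma P_{\le m}$. Put
\[
\hat\Sigma_{>m}=P_{>m}\hat\Sigma P_{>m},\qquad\cD_m=\sum_{j\le m}\lambda_j(\hat P_{>m})_{jj}.
\]
Taking $\nu=0$ in \eqref{EqRep} shows that $\cE_m\le\cD_m$.

\begin{lemma}\label{LemCrude}
If $1\le m<p$ and $\kappa_m>0$, then
\[
\cD_m\le\frac4{\kappa_m}\tr\hat\Sigma_{>m}\qquad\text{and}\qquad\cD_m\le\sum_{j\le m}\min\Big(\lambda_j,\frac4{\kappa_m}\|\hat\Sigma_{>m}\|_\infty\Big).
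\]
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be either $\|\cdot\|_2$ or $\|\cdot\|_\infty$. The variational characterisation of eigenvalues gives $\|\hat\Sigma^{1/2}\hat P_{>m}\|\le\|\hat\Sigma^{1/2}P_{>m}\|$. Writing $P_{\le m}=I-P_{>m}$, we obtain
\[
\sqrt{\kappa_m}\,\|\Sigma^{1/2}P_{\le m}\hat P_{>m}\|\le\|\hat\Sigma^{1/2}P_{\le m}\hat P_{>m}\|\le2\|\hat\Sigma^{1/2}P_{>m}\|.
\]
Now $\cD_m=\|\Sigma^{1/2}P_{\le m}\hat P_{>m}\|_2^2$. Moreover, the $j$th summand of $\cD_m$ is at most $\lambda_j$ and at most $\|\Sigma^{1/2}P_{\le m}\hat P_{>m}\|_\infty^2$.
\end{proof}

\subsection{Concentration inequalities}\label{SecConc}
Koltchinskii and Lounici \cite[Theorem 9]{KL} show that, under Assumption \ref{AssSub} and for every $y\ge1$, with probability at least $1-e^{-y}$,
\begin{equation}\label{EqKL}
\|\Delta\|_\infty\le C\lambda_1\max(\sqrt z,z),\qquad z=\frac{\tr(\Sigma)/\lambda_1+y}{n}.
\end{equation}
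Bounded linear images of $X$ satisfy Assumption \ref{AssSub} with the same $C_1$, so \eqref{EqKL} applies to them too. Integrating \eqref{EqKL}, and using Minkowski's inequality for the trace, we get
\begin{equation}\label{EqMom}
\big\|\,\|\hat\Sigma_{>m}\|_\infty\big\|_{L^{10}}\lesssim\lambda_{m+1}+T_m/n,\qquad\|\tr\hat\Sigma_{>m}\|_{L^{10}}\lesssim T_m .
\end{equation}

\begin{lemma}\label{LemEta}
Let $\hat\eta$ be the smallest $\eta\ge t$ satisfying \eqref{EqEta}. Under Assumption \ref{AssSub}, $\P(\hat\eta>yt)\lesssim e^{-y}$ for all $0\le y\le\mu/t$.
\end{lemma}

\begin{proof}
We may assume that $y\ge y_0$ for a large constant $y_0\ge2$. Let $W=(|\Sigma-\mu I|+ytI)^{-1/2}$. The covariance of $WX$ has eigenvalues $\lambda_i/(\rho_i+yt)$. Since $yt\le\mu$, the largest of them is $\mu/(yt)$. Their sum is at most $nt/\mu$ by \eqref{EqT}.

By Lemma \ref{LemScale}(i), the number $z$ in \eqref{EqKL} for $WX$ is at most $2yt^2/\mu^2\le1$. Hence $\|W\Delta W\|_\infty\le C\sqrt{2/y}\le1/2$ with probability at least $1-e^{-y}$. This is \eqref{EqEta} with $\eta=yt$.
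\end{proof}

To control $\kappa_m$ we distinguish two settings. Each comes with an integer $m_0\ge d$ and with events $\Omega_m$.

\emph{Setting} (S). Assumption \ref{AssSub} holds. Applying \eqref{EqKL} to the first $m$ standardised coordinates, choose $c_0\le1/2$ such that
\begin{equation}\label{EqKappaS}
\P(\kappa_m<1/2)\le e^{-2c_0n}\qquad(1\le m\le c_0n).
\end{equation}
We assume $d\le c_0n$, and we put $\eps=1/2$, $m_0=\lfloor c_0n\rfloor$ and $\Omega_m=\{\kappa_m\ge1/2\}$.

\emph{Setting} (G). The variable $X$ is Gaussian and $n-d-1\ge\eps n$. We let $\Omega_m$ be the whole sample space and put $m_0=\lfloor(n+d-2)/2\rfloor$. Then
\begin{equation}\label{EqMzero}
n-m_0\ge\max(2,\eps n/2),\qquad m_0-d+1\ge\eps n/2 .
\end{equation}
The smallest singular value $\sigma$ of a standard Gaussian $m\times N$ matrix with $m\le N$ satisfies
\[
\P\Big(\sigma^{-1}\ge\frac{e\sqrt N}{N-m+1}\,y\Big)\le y^{-(N-m+1)}\qquad(y\ge1).
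\]
See Chen and Dongarra \cite{CD} or \cite[Proposition A.3]{HMT}; for $m=1$ this is an elementary $\chi^2$ bound. By \eqref{EqMzero} it follows that
\begin{equation}\label{EqSing}
\|\sigma^{-2}\|_{L^{5/4}}\lesssim1/N\qquad(m\le m_0,\ N\ge n).
\end{equation}

Thus, in both settings, we have for $1\le m\le m_0$ with $m<p$
\begin{equation}\label{EqKappa}
\|\kappa_m^{-1}\one_{\Omega_m}\|_{L^{5/4}}\lesssim1 .
\end{equation}
Lemma \ref{LemCrude}, \eqref{EqMom} and H\"older's inequality then give
\begin{equation}\label{EqCrudeE}
\E[\cD_m\one_{\Omega_m}]\lesssim\sum_{j\le m}\min(\lambda_j,\lambda_{m+1}+T_m/n).
\end{equation}

\section{Proofs}\label{SecProofs}

For Gaussian $X$, almost surely $\hat\Sigma$ has $\min(n,p)$ non-zero eigenvalues and they are simple. This is because $\hat\Sigma$, if $p\le n$, or the Gram matrix of the sample, if $p>n$, has a density. So $\hat P_{\le m}$ is almost surely unique for $m\le\min(n,p)$, and it is orthogonally equivariant.

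It suffices to prove Theorem \ref{ThmGauss} for $p<\infty$. Indeed, let $p=\infty$, replace $X$ by $P_{\le q}X$ and let $q\to\infty$. The empirical projections converge almost surely because $\hat\lambda_d>\hat\lambda_{d+1}$, so the risks converge. The truncated values of $\theta_*$ increase to $\theta_*$. The truncated sums converge to $\Phi$ by dominated convergence, since the non-zero terms are bounded by $\lambda_j\lambda_k/(n(\lambda_j-\lambda_k))$.

\subsection{Proof of Theorem \ref{ThmMinimax}}
Let $U$ be Haar distributed. Given the data, it has law $\pi_{B,\hat\Sigma}$ with $B=-\frac n2\Lambda^{-1}$, and the entries of $B$ are non-increasing. Apply Lemma \ref{LemOrder} with $A=\Lambda$ in an ordered eigenbasis of $\hat\Sigma$. It shows that the posterior mean of $\Sigma_U$ is diagonal in this basis, with non-increasing entries.

Hence $\hat P_{\le d}$ maximises the posterior mean of $\langle\Sigma_U,Q\rangle$ over $Q\in\cQ_d$. Since $\langle\Sigma_U,P_{\le d}(U)\rangle$ does not depend on $U$, PCA is a Bayes estimator. Its risk is constant in $U$ by equivariance.\qed

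\subsection{Proof of Theorem \ref{ThmGauss}(i)}
All constants in this proof are absolute. By equivariance we may let the eigenvectors $u_1,\dots,u_p$ be the columns of a Haar matrix and include them in the expectation. Write $x_{jk}=x_{kj}=x_{jk}(\theta_*)$ for $j\le d<k$. Put $\nu=(\lambda_d+\lambda_{d+1})/2$ and $g_i=|\lambda_i-\nu|$. Let $\delta_l=(\hat P_{>d})_{ll}$ for $l\le d$ and $\delta_l=(\hat P_{\le d})_{ll}$ for $l>d$. Then
\begin{equation}\label{EqDelta}
\cE_d=\sum_lg_l\delta_l,\qquad\sum_{l\le d}\delta_l=\sum_{l>d}\delta_l .
\end{equation}

Fix $i$ with $g_i>0$ and let $V=\{l:g_l\le g_i\}$. This set contains $d$ and $d+1$, and $\lambda_i$ is a largest or a smallest eigenvalue indexed by $V$. If $i\le d$, put $J_i=\{l\in V:l>d\}$ and $i'=d+1$. If $i>d$, put $J_i=\{l\in V:l\le d\}$ and $i'=d$. Define
\[
L=\nu+g_i,\qquad N=4g_i^2+\theta_*L,\qquad h=\max(N/L,\sqrt N),
\]
and, for $l\in V$,
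\[
z_{il}=\frac{L\min(\lambda_i,\lambda_l)}{nN}.
\]
For $l\in J_i$ we have $g_i\le|\lambda_i-\lambda_l|\le2g_i$ and $L/2\le\max(\lambda_i,\lambda_l)\le L$. Consequently
\begin{equation}\label{EqXZ}
z_{il}/2\le x_{il}\le4z_{il}\qquad(l\in J_i).
\end{equation}

\emph{Step 1: a trace bound.} We claim that
\begin{equation}\label{EqTraceV}
\sum_{l\in V}\lambda_l\le6nN/L .
\end{equation}
For $j\le d<k$, both in $V$, we have $x_{jk}\ge\lambda_j\lambda_k/(nN)$. Row $j=\min(i,d)$ has sum at most $1$, and $\lambda_j\ge L/2$. So the indices $l>d$ contribute at most $2nN/L$ to \eqref{EqTraceV}. If $\lambda_{d+1}\ge L/2$, column $d+1$ gives the same bound for the indices $l\le d$. Otherwise $2g_i\ge L-\lambda_{d+1}>L/2$, so that $N\ge L^2/4$. Then these indices contribute at most $dL\le nL\le4nN/L$.

\emph{Step 2: revealing the other eigenvectors.} Let $\mathcal F$ be generated by the data and by the $u_l$ with $l\notin V$. The span $\mathcal V$ of $(u_l)_{l\in V}$ is $\mathcal F$-measurable. Given $\mathcal F$, the basis $(u_l)_{l\in V}$ of $\mathcal V$ has law $\pi_{B,Y}$. Here $b_l=-n/(2\lambda_l)$, and $Y$ is the compression of $\hat\Sigma$ to $\mathcal V$. Integrating \eqref{EqKL} and using \eqref{EqTraceV}, we get
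\[
\E\osc(Y)\le2g_i+C(\sqrt N+N/L)\le Ch.
\]
So, after doubling $C$, the $\mathcal F$-measurable event $\{\osc(Y)\le Ch\}$ has probability at least $1/2$.

We check the hypotheses of Lemma \ref{LemSpread} for $c_l=hz_{il}$ and $J=J_i$. First,
\[
2c_l|b_i-b_l|=\max\Big(1,\frac L{\sqrt N}\Big)\frac{|\lambda_i-\lambda_l|}{\max(\lambda_i,\lambda_l)}\le1,
\]
because the last fraction is at most $\min(1,2g_i/L)$. Next, $c_l$ is proportional to $\lambda_l$ if $i\le d$ and constant if $i>d$. Hence $J_i$ carries the smallest values, and $\max_{l\in J_i}c_l=hz_{ii'}$. Finally, $\sum_lc_l\le6h$ by \eqref{EqTraceV}.

Let $H$ be the compression to $\mathcal V$ of $\hat P_{>d}$ if $i\le d$, and of $\hat P_{\le d}$ if $i>d$. It is $\mathcal F$-measurable and $\langle u_i,Hu_i\rangle=\delta_i$. By \eqref{EqDelta},
\[
|J_i|-\tr H=\sum_{l\in J_i}\delta_l-\sum_{l\in V\setminus J_i}\delta_l\le\sum_{l\notin V}\delta_l\le\cE_d/g_i .
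\]
Apply Lemma \ref{LemSpread} conditionally on $\mathcal F$, integrate over $\{\osc(Y)\le Ch\}$ and multiply by $g_i/h$. This gives
\[
Cg_i\,\E\delta_i\ge\frac{g_i}2\sum_{l\in J_i}z_{il}-z_{ii'}\,\E\cE_d .
\]

\emph{Step 3: summation.} Sum over all $i$ with $g_i>0$. By \eqref{EqXZ}, and since row $d$ and column $d+1$ have sums at most $1$, we have $\sum_iz_{ii'}\le4$. Each pair $j\le d<k$ with $\lambda_j>\lambda_k$ occurs as $\{i,l\}$ with $l\in J_i$, by taking for $i$ the index with the larger value of $g$. For this choice $g_iz_{il}\ge(\lambda_j-\lambda_k)x_{jk}/8$. We conclude that $(C+4)\E\cE_d\ge\Phi/16$.\qed

\subsection{Proof of Theorem \ref{ThmSub}}
We treat both settings of Section \ref{SecConc} at once. We also allow ranks other than $d$, which will be needed for Theorem \ref{ThmGauss}(ii).

\begin{proposition}\label{PropCut}
In Setting \textup{(S)} or \textup{(G)}, suppose that $t\le2\mu/\eps$. If $r\le m\le\min(s,m_0)$, then $\E[\cE_m\one_{\Omega_m}]\lesssim\Psi_m$.
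\end{proposition}

\begin{proof}
We may assume $1\le m<p$. Put $w_*=\min(w_{\le m},w_{>m})$. We have $\rho_j+\rho_k+t\le(\rho_j+t)(\rho_k+t)/t$, and $\max(w_{\le m},w_{>m})\ge t/(2(t+\mu))$. Therefore
\begin{equation}\label{EqPsiLow}
\Psi_m\ge nt\,w_{\le m}w_{>m}\gtrsim nt^2w_*/\mu .
\end{equation}
Let $\cG=\{52\hat\eta\le\mu\}$. Lemma \ref{LemEta} yields
\[
\E[\hat\eta^2\one_\cG]\lesssim t^2,\qquad\P(\cG^c)\lesssim e^{-\mu/(52t)}\lesssim(t/\mu)^{20}.
\]

On $\cG$, an index $i$ with $\rho_i<26\hat\eta$ has $\lambda_i\ge\mu/2$, and hence $w_i\ge\mu/(54n\hat\eta)$. So $N_m(26\hat\eta)\le54n\hat\eta w_*/\mu$. Assumption \ref{AssSub} gives $\E\Delta_{jk}^2\lesssim\lambda_j\lambda_k/n$. By Lemma \ref{LemDet} and \eqref{EqPsiLow},
\[
\E[\cE_m\one_\cG]\lesssim nt^2w_*/\mu+\Psi_m\lesssim\Psi_m .
\]

On $\cG^c$ we use Lemma \ref{LemCrude}. By Lemma \ref{LemScale}(iii) we have $T_m\lesssim n\mu w_{>m}$ and $\lambda_{m+1}+T_m/n\lesssim\mu$. For $j\le m$ we have $\lambda_j\ge\mu/2$ and $\rho_j\le\lambda_j$, so $nw_j\gtrsim1$ and thus $m\lesssim nw_{\le m}$. H\"older's inequality with exponents $5/4$, $10$, $10$, together with \eqref{EqMom} and \eqref{EqKappa}, gives
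\[
\E[\cE_m\one_{\Omega_m\cap\cG^c}]\lesssim\min(T_m,m\mu)\,\P(\cG^c)^{1/10}\lesssim nt^2w_*/\mu\lesssim\Psi_m .\qedhere
\]
\end{proof}

We now show that in both settings, and for every value of $t$,
\begin{equation}\label{EqBoth}
\E[\cE_d\one_{\Omega_d}]\lesssim\Psi .
\end{equation}
For $t\le2\mu/\eps$ this is Proposition \ref{PropCut} with $m=d$. Otherwise Lemma \ref{LemScale}(ii) gives $\mu<T_d/n$ and $t\lesssim T_d/n$. Then, by \eqref{EqCrudeE},
\[
\E[\cE_d\one_{\Omega_d}]\lesssim\sum_{j\le d}\min(\lambda_j,T_d/n)\lesssim\sum_{j\le d}\frac{\lambda_jT_d}{n(\lambda_j+t)}\le\Psi .
\]
In Setting (S), the event $\Omega_d^c$ contributes at most $d(\lambda_1-\lambda_p)e^{-2c_0n}\le\cR$ by \eqref{EqKappaS}. This proves Theorem \ref{ThmSub}.\qed

\subsection{Proof of Corollary \ref{CorSub}}
For $j\le d$ we have $\lambda_j=\mu+\rho_j$. Hence
\[
\sum_{k>d}\psi_{jk}\le\min(\lambda_jw_{>d},\ \mu w_{>d}+T_d/n).
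\]
The number $w_{>d}$ is at most $1$, at most $t/\mu$ and at most $T_d/(nt)$. The last two bounds give $w_{>d}\le\sqrt{T_d/(n\mu)}$, and \eqref{EqGlobal} follows.

If $\lambda_d>\lambda_{d+1}$, then \eqref{EqLocal} follows by dropping $t$ from $\Psi$. Otherwise let $\{a+1,\dots,b\}$ be the set of indices with eigenvalue $\mu$. By \eqref{EqRep},
\[
\cE_d=\sum_{j\le a}\rho_j(\hat P_{>d})_{jj}+\sum_{k>b}\rho_k(\hat P_{\le d})_{kk}.
\]
Since $\hat P_{\le a}\preceq\hat P_{\le d}\preceq\hat P_{\le b}$, the first sum is at most $\cE_a$ and the second is at most $\cE_b$, again by \eqref{EqRep}. The case already proved applies to $\cE_a$, and it applies to $\cE_b$ if $b\le c_0n$. All pairs that arise occur in \eqref{EqLocal}.

Suppose finally that $b>c_0n$. On $\Omega_d$ we have $\hat\lambda_d\ge\mu/2$ and thus $\hat P_{\le d}\preceq2\hat\Sigma/\mu$. So the second sum has expectation at most $2T_b+\cR$, and
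\[
T_b\le\frac1{c_0n}\sum_{j\le b<k}\frac{\lambda_j\lambda_k}{\lambda_j-\lambda_k}.
\]
This completes the proof.\qed

\subsection{Proof of Proposition \ref{PropComp}}
Write $d_-=d-r$ and $d_+=s-d$. For $i\in\mathcal I$ and every $k$,
\begin{equation}\label{EqCluster}
\frac{\mu w_k}3\le\psi_{ik}\le\frac{3\mu w_k}2,\qquad\frac\mu{3nt}\le w_i\le\frac{3\mu}{2nt}.
\end{equation}
We also note that $\bar\theta\le t$ and $t\tau/2\le\bar\theta\mu\le t\tau$.

Let $j\le d<k$, not both in $\mathcal I$, and put $g=\lambda_j-\lambda_k$. Then $g\ge\tau/2$, so $\bar\theta\lambda_j\le\bar\theta(\mu+g)\le3tg$. It follows that $\psi_{jk}\le3g\,x_{jk}(\bar\theta)$. Summing over these pairs, and using \eqref{EqCluster} and Lemma \ref{LemScale}(iv), we obtain
\begin{equation}\label{EqXi}
\Xi:=\sum_{j\le r,\ k>s}\psi_{jk}+\mu d_+w_{\le r}+\mu d_-w_{>s}\le27\Phi .
\end{equation}
On the other hand, \eqref{EqCluster} gives
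\[
\Psi\le\tfrac32\Xi+\tfrac32\mu\min(d_-,d_+)\,w_{\mathcal I}.
\]
The first claim follows since $\mu w_{\mathcal I}\le\mu t/(t+\mu)\le\tau$. If $w_{\mathcal I}\le w_{\le r}+w_{>s}$, then the right-hand side is at most $3\Xi$. This is the second claim.\qed

\subsection{Proof of Theorem \ref{ThmGauss}(ii)}
We are in Setting (G), with $p<\infty$. If $w_{\mathcal I}\le w_{\le r}+w_{>s}$, then \eqref{EqBoth} and Proposition \ref{PropComp} give the claim. So assume that $w_{\mathcal I}\ge t/(2(t+\mu))$. By \eqref{EqCluster},
\begin{equation}\label{EqSize}
\frac{n\bar\theta}{3\mu}\le s-r\le\frac{3n\bar\theta}{\mu}.
\end{equation}
For $r<j\le d<k\le s$ we have $(\lambda_j-\lambda_k)^2\le\tau^2\le2\bar\theta\mu$. Hence $x_{jk}(\bar\theta)\ge\mu/(7n\bar\theta)\ge1/(21(s-r))$, and
\begin{equation}\label{EqGamma}
\Gamma:=\frac1{s-r}\sum_{r<j\le d<k\le s}(\lambda_j-\lambda_k)\le21\,\Phi(\bar\theta)\lesssim\Phi .
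\end{equation}

The idea is to compare PCA with an estimator that spreads the last $d_-$ dimensions evenly over many empirical eigenvectors. Let
\[
m=\min(s,m_0),\qquad\gamma=\frac{d_-}{m-r},\qquad\hat Q=(1-\gamma)\hat P_{\le r}+\gamma\hat P_{\le m}.
\]
Then $\hat Q\in\cQ_d$. It is equivariant, so its risk is constant in $U$, and Theorem \ref{ThmMinimax} gives
\begin{equation}\label{EqCompare}
\E\cE_d\le\E\langle\Sigma,P_{\le d}-\hat Q\rangle .
\end{equation}

\emph{Case 1: $s\le m_0$.} By \eqref{EqSize} we have $\bar\theta\le3\mu$, and so $t\le4\mu\le2\mu/\eps$. Since $\gamma=d_-/(s-r)$ and $1-\gamma=d_+/(s-r)$, we have the identity
\[
\langle\Sigma,P_{\le d}-\hat Q\rangle=(1-\gamma)\cE_r+\gamma\cE_s+\Gamma .
\]
Proposition \ref{PropCut} applies to the ranks $r$ and $s$. By \eqref{EqCluster},
\begin{align*}
(1-\gamma)\Psi_r&\le\sum_{j\le r,\,k>s}\psi_{jk}+\tfrac32\mu d_+w_{\le r},\\
\gamma\Psi_s&\le\sum_{j\le r,\,k>s}\psi_{jk}+\tfrac32\mu d_-w_{>s}.
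\end{align*}
Both right-hand sides are at most $\frac32\Xi$. The claim follows from \eqref{EqXi}, \eqref{EqGamma} and \eqref{EqCompare}.

\emph{Case 2: $s>m_0$.} By \eqref{EqMzero} we have $d_+\ge\eps n/2$ and $m_0-r\ge\eps n/2$. Since $d\le n$, this gives $d_+\asymp s-r\asymp s$. Then \eqref{EqSize} shows that $\bar\theta\gtrsim\mu$, and hence $\bar\theta\asymp t$. In summary,
\begin{equation}\label{EqCaseTwo}
\mu\lesssim t,\qquad d_+\asymp s-r\asymp s\asymp nt/\mu,\qquad\gamma\lesssim d_-/n .
\end{equation}
We have $\hat P_{\le r}\preceq\hat Q\preceq\hat P_{\le r}+\gamma\hat\Sigma/\hat\lambda_{m_0}$. Moreover,
\[
\sum_{k>d}\rho_k(\hat P_{\le r})_{kk}\le\mu\sum_{j\le r}(\hat P_{>r})_{jj}\le\cD_r .
\]
So \eqref{EqRep} with $\nu=\mu$ yields
\begin{equation}\label{EqThree}
\langle\Sigma,P_{\le d}-\hat Q\rangle\le2\cD_r+\sum_{r<j\le d}\rho_j+\gamma\sum_{k>d}\rho_k\frac{\hat\Sigma_{kk}}{\hat\lambda_{m_0}} .
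\end{equation}

For the first term, \eqref{EqCrudeE}, Lemma \ref{LemScale}(iii), \eqref{EqCaseTwo} and \eqref{EqXi} give
\[
\E\cD_r\lesssim\sum_{j\le r}\min(\lambda_j,t)\le2nt\,w_{\le r}\lesssim\mu d_+w_{\le r}\lesssim\Phi .
\]
The second term is at most $(s-r)\Gamma/d_+\lesssim\Phi$.

For the third term, let $G$ be the standard Gaussian $s\times n$ matrix of the first $s$ standardised coordinates of the sample. Since $\lambda_s\ge\mu/2$, the min-max principle gives $\hat\lambda_{m_0}\ge\mu\,\sigma_{m_0}(G)^2/(2n)$, where $\sigma_{m_0}$ is the $m_0$th largest singular value. One of $G$ and $G^\top$ has a submatrix of size $m_0\times\max(s,n)$, and its smallest singular value is at most $\sigma_{m_0}(G)$. By \eqref{EqSing} and \eqref{EqCaseTwo},
\[
\|\hat\lambda_{m_0}^{-1}\|_{L^{5/4}}\lesssim\frac n{\mu s}\lesssim\frac1t .
\]
As $\|\hat\Sigma_{kk}\|_{L^5}\lesssim\lambda_k$, the expectation of the third term in \eqref{EqThree} is bounded by a constant times
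\[
\frac{d_-}{nt}\sum_{k>d}\rho_k\lambda_k\lesssim\sum_{r<j\le d<k}(\lambda_j-\lambda_k)\,x_{jk}(\bar\theta)\le3\Phi .
\]
Here we used that these pairs satisfy $\lambda_j-\lambda_k\ge\rho_k$, $\lambda_j\ge\mu$ and $(\lambda_j-\lambda_k)^2+\bar\theta\lambda_j\lesssim\mu t$. In view of \eqref{EqCompare}, the proof is complete.\qed

\appendix

\section{Proof of Proposition \ref{PropCounter}}
Let $K=300$. Let $\zeta$ be a Bernoulli variable with mean $K^{-2}$, and let $g\in\R^{p-1}$ and $g'\in\R$ be standard Gaussian, all three independent. Put $\sigma^2=K$ if $\zeta=1$ and $\sigma^2=K/(K+1)$ if $\zeta=0$. Then $\E\sigma^2=1$ and $\E\sigma^4\le2$.

The vector $\xi=(\sigma g,K\zeta g')$ has identity covariance. Given $\zeta$, it is Gaussian with covariance at most $K^2I$, so it satisfies Assumption \ref{AssSub} with $C_1=K$. Let
\[
x=\sqrt{p/n},\qquad\Sigma=\diag(1+x,\dots,1+x,1),\qquad X=\Sigma^{1/2}\xi .
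\]
For $n\ge p$, \eqref{EqTwo} with $d=1$ and $m=p-1$ gives $\Phi\asymp x/p$. The right-hand side of \eqref{EqLocal} is of order $x$. It remains to show that $\E\cE_1\gtrsim x$.

For fixed $p$ and $n\to\infty$, the central limit theorem shows that $(\hat\Sigma-I)/x$ converges in law to
\[
\diag(1,\dots,1,0)+p^{-1/2}W,
\]
where $W$ is a centred symmetric Gaussian matrix with the covariance structure of $\xi\xi^\top$. The upper left block of $W$ has the law of $(\E\sigma^4)^{1/2}W_0+(\operatorname{Var}\sigma^2)^{1/2}g''I$. Here $W_0$ is a GOE matrix with off-diagonal variance $1$, and $g''$ is an independent standard Gaussian variable. The entries $W_{jp}$ with $j<p$ are independent with variance $K$, and $W_{pp}$ has variance at most $3K^2$.

As $p\to\infty$, we have $\|W_0\|_\infty/\sqrt p\to2$ in probability. Also $1+2\sqrt2<4$ and $\sqrt K>16$. So if $p$ is large, and $n$ is large depending on $p$, the following holds with probability at least $1/2$. The two diagonal blocks of $(\hat\Sigma-I)/x$ have norm less than $4$, and its off-diagonal column $b\in\R^{p-1}$ has $\|b\|>16$.

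On this event let $v$ be a leading unit eigenvector of $\hat\Sigma$. Comparing it with the test vector $(b/\|b\|,1)/\sqrt2$ gives
\[
\|b\|-4\le\langle v,(\hat\Sigma-I)v\rangle/x\le4+2|v_p|\,\|b\|.
\]
Thus $|v_p|\ge1/4$, and $\cE_1=xv_p^2\ge x/16$.\qed

\end{document}
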